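# Magnon linewidths of a disordered alloy within and beyond the coherent potential approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paischer et al. found numerically that the coherent potential approximation (CPA) reproduces the magnon energies and mode shapes of Fe₀.₅Co₀.₅ but gives too little damping. We determine the missing damping analytically for binary Heisenberg ferromagnets on cubic lattices, with exchange of any finite range and at any concentration. At weak contrast between the species, we prove that the exact line and the CPA line are both Lorentzian. The exact width is the sum of a site term and a bond term. The CPA contains the whole site term and exactly one half of the bond term. It therefore underestimates the damping already at leading order, by a factor of up to two, and this factor is attained. Adding one crossed diagram on coupled pairs of sites makes the line asymptotically exact. At arbitrary contrast, the CPA gives the weight, centroid and variance of the spectrum exactly, and we obtain its error in the third moment in closed form.

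## 1. Introduction

Magnetic alloys are candidate materials for magnonics in the terahertz range. The chemical disorder that shapes their spectra also scatters the spin waves. A theory of such materials thus has to predict lifetimes as well as energies.

A widely used tool is the CPA. Its formulation by Yonezawa and Matsubara [3,4] discards all crossed diagrams and has been developed into a first-principles method for magnons [2,5]. Paischer et al. [1] compared this method with direct averages over supercells of Fe₀.₅Co₀.₅. Energies and mode shapes agreed, while the CPA widths were systematically too small. They attributed the difference to non-local scattering. The comparison does not tell which process is missing, how large it is, or whether the sign of the error is general.

Random exchange is a known difficulty for single-site theories. Simulations were compared with effective media in [6]. Extensions of the CPA treat random hopping [7] or the additive case $J^{AA}+J^{BB}=2J^{AB}$ [8]. Further scattering processes are included by the itinerant CPA [9], augmented space diagrams [10] and cluster methods [11,12]. On the mathematical side, the golden rule has been derived for weak random potentials and masses [13–15]. To our knowledge, none of these works determines the linewidth error of the scheme used in [1].

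Here we determine this error in the limit of weak contrast. Crossed diagrams have at least four vertices, so one might expect them to be negligible in this limit. However, the species-resolved equation of motion contains a vertex that stays finite when the two species become identical. As a result, one crossed diagram contributes to the golden rule itself. The exact width that we find is the one expected from perturbation theory, and our proof of it adapts the method of Black, Drogin and Hernández [15]. The main new results are the asymptotic solution of the CPA equations, their correction, and a formula for their error at finite contrast.

Section 2 defines the model and both averages. Section 3 contains the results and their proofs.

## 2. Theory

We consider the Hamiltonian $H=-\frac12\sum_{x,y}J_{xy}\,\mathbf e_x\cdot\mathbf e_y$ on the sc, bcc or fcc lattice. Each site is occupied independently by species $\alpha\in\{A,B\}$ with probability $c_\alpha>0$. The occupation variables are $p_x^\alpha$ and the moments are $\mu_\alpha>0$. The exchange parameters $J^{\alpha\beta}(\rho)=J^{\beta\alpha}(\rho)$ are real, have finite range and cubic symmetry, and vanish at $\rho=0$.

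We set the Landé factor and the mean moment equal to one. The equation of motion of [1] is then solved by

$$\chi(z)=2\mu\,G(z)\,\mu,\qquad G=(z\mu-L)^{-1},\qquad (Lu)_x=\sum_yJ_{xy}(u_x-u_y).$$

The random phase approximation with species-dependent thermal moments $\bar\mu_\alpha$ has the same form, with $\mu_\alpha\to\bar\mu_\alpha$ and $J^{\alpha\beta}\to J^{\alpha\beta}\bar\mu_\alpha\bar\mu_\beta/\mu_\alpha\mu_\beta$.

Let $s_x=(p_x^A-c_A)/\sqrt{c_Ac_B}$, with values $s_A$ and $s_B$. It satisfies $\mathbb E s=0$ and $s^2=1+\theta s$, where $\theta=(c_B-c_A)/\sqrt{c_Ac_B}$. Every binary alloy can be written as

$$\mu_x=1+\lambda ms_x,\qquad J_{xy}=J(x-y)+\lambda a(x-y)(s_x+s_y)+\lambda b(x-y)s_xs_y,\tag{1}$$

where $J=\sum_{\alpha,\beta} c_\alpha c_\beta J^{\alpha\beta}$ and

$$\begin{aligned}\lambda m&=\sqrt{c_Ac_B}\,(\mu_A-\mu_B),\\ \lambda a&=\sqrt{c_Ac_B}\,\big[c_A(J^{AA}-J^{AB})+c_B(J^{AB}-J^{BB})\big],\\ \lambda b&=c_Ac_B\,(J^{AA}+J^{BB}-2J^{AB}).\end{aligned}$$

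*Weak contrast* means $\lambda\to0$ at fixed $c_A,m,J,a,b$.

A kernel such as $J$ also denotes the corresponding convolution operator. We write $|l\rangle$ for site states, $P_l=|l\rangle\langle l|$, and $|q\rangle$ for the plane wave $e^{iq\cdot x}$. The integral $\int dq$ is the normalized average over the Brillouin zone. The virtual crystal is described by

$$h=\sum_\rho J(\rho),\qquad \varepsilon(q)=\sum_\rho J(\rho)(1-\cos q\cdot\rho),\qquad R(z)=(z-\varepsilon)^{-1}.$$

We define $\varepsilon_a(q)$ like $\varepsilon(q)$, with $a$ in place of $J$.

### 2.1. Direct average

Apply the field $F_x=(f_0+f_1s_x)e^{ik\cdot x}$, and set

$$u=GF,\qquad U^0=\mathbb E\,u_0,\qquad U^1=\mathbb E\,s_0u_0 .$$

The mean precession amplitude of species $\alpha$ is $U^0+s_\alpha U^1$. Since $p^\beta=c_\beta(1+s_\beta s)$, the averaged species-resolved susceptibility is

$$\mathcal X^{\alpha\beta}(z,k)=2\mu_\alpha\mu_\beta c_\alpha(U^0+s_\alpha U^1)\quad\text{for}\quad(f_0,f_1)=c_\beta(1,s_\beta).\tag{2}$$

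This is the quantity that supercell averages approximate.

### 2.2. Coherent potential approximation

The CPA of [1,2] starts from the equation for $u_x^\alpha=p_x^\alpha u_x$, which is linear in the occupations:

$$z\mu_\alpha u_x^\alpha-\sum_{y,\gamma}p_y^\gamma J^{\alpha\gamma}(x-y)u_x^\alpha+p_x^\alpha\sum_{y,\beta}J^{\alpha\beta}(x-y)u_y^\beta=p_x^\alpha F_x.\tag{3}$$

In [1] it is written for $\mu_\alpha u^\alpha$. A constant change of basis in species space does not affect the diagrams, so we use the components $u^0=\sum_\alpha u^\alpha$ and $u^1=\sum_\alpha s_\alpha u^\alpha$. Multiplication by $s_\alpha$ then becomes $\mathsf s=\begin{pmatrix}0&1\\1&\theta\end{pmatrix}$, and the vector $(p_x^\alpha)$ becomes $(1,s_x)^T$.

Let $D_l^a$ be multiplication by $a(x-l)$, let $C_l^a=D_l^a-P_la$, and likewise for $b$. Inserting (1) into (3) gives

$$\Big(\mathcal A-\sum_ls_lt_l\Big)\mathbf u=(\mathbf v+s_x\mathbf v')e^{ik\cdot x},$$

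with $\mathbf v=(f_0,f_1)^T$, $\mathbf v'=\mathsf s\mathbf v$ and

$$\mathcal A=\begin{pmatrix}z-\varepsilon&-\lambda n\\-\lambda n&z-h-\lambda(n_1-b)\end{pmatrix},\qquad t_l=\begin{pmatrix}\lambda C_l^a&\lambda C_l^b\\-P_lJ+\lambda(D_l^b-\theta P_la)&\lambda(C_l^a+\theta C_l^b)\end{pmatrix}.\tag{4}$$

Here $n=\varepsilon_a-zm$ and $n_1=\theta\big(\sum_\rho a(\rho)-zm\big)$. The entry $-P_lJ$ is the vertex that survives at $\lambda=0$. Since there is no on-site exchange,

$$t_lP_l=0.\tag{5}$$

Summing the non-crossed diagrams gives $(U^0,U^1)^T=\Xi(k)W(k)$, where

$$\Xi=(\mathcal A-\Sigma)^{-1},\qquad \Sigma=\sum_l\sum_{j\ge2}\kappa_j(t_l\Xi)^{j-1}t_l,\qquad W=\mathbf v+\sum_l\sum_{j\ge2}\kappa_j(t_l\Xi)^{j-1}P_l\mathbf v'.\tag{6}$$

We allow any weights with $\kappa_2=1$, $\kappa_3=\theta$ and $|\kappa_j|\le C^j$. This includes the closure implemented in [2, eqs. (19), (20)]. In terms of $Y=t_l\Xi$ and $K=\sum_j\kappa_jY^j$, that closure reads $\mathbb E(1+K-sY)^{-1}=1$. Equivalently $K+K^2=\theta KY+Y^2$, so $K=Y^2+\theta Y^3+\dots$ is analytic near $Y=0$.

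By *the CPA solution* we mean the analytic continuation of the solution at large $|z|$, where the diagrammatic series converges.

The *pair-corrected CPA* is obtained by adding

$$\Sigma_\times=\sum_{l,l'}t_l\Xi t_{l'}\Xi t_l\Xi t_{l'},\qquad W_\times=\sum_{l,l'}t_l\Xi t_{l'}\Xi t_l\Xi P_{l'}\mathbf v'\tag{7}$$

to $\Sigma$ and $W$. The sums run only over distinct sites within the exchange range of each other.

## 3. Results

### 3.1. Line shapes at weak contrast

Fix $k$ and put $E=\varepsilon(k)$. We assume:

**(R)** Every critical point of $\varepsilon$ with energy $E$ is nondegenerate.

For nonconstant $\varepsilon$ this excludes only finitely many energies. Ordinary van Hove points are allowed.

With $v(k,q)=\varepsilon_a(k)+\varepsilon_a(q)-\varepsilon_a(k-q)-Em$, define

$$\begin{aligned}\sigma_{\rm s}(k)&=\int\frac{v(k,q)^2\,dq}{E+i0-\varepsilon(q)},\qquad\qquad \zeta(k)=\int\frac{v(k,q)\,dq}{E+i0-\varepsilon(q)},\\ \sigma_{\rm b}(k)&=2\sum_\rho b(\rho)^2(1-\cos k\cdot\rho)\int\frac{(1-\cos q\cdot\rho)\,dq}{E+i0-\varepsilon(q)},\\ \Lambda(k)&=\sum_\rho b(\rho)^2(1-\cos k\cdot\rho).\end{aligned}\tag{8}$$

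**Theorem 1 (direct average).** *Assume (R) and let $z=E+\lambda^2w$. There is $\delta>0$ such that, uniformly for bounded $f_0,f_1$ and for $w$ in compact subsets of the upper half-plane,*

$$\lambda^2U^0=\frac{f_0}{w-\sigma}+O(\lambda^\delta),\qquad \lambda U^1=\frac{\zeta f_0}{w-\sigma}+O(\lambda^\delta),\tag{9}$$

*with $\sigma=\sigma_{\rm s}+\sigma_{\rm b}$.*

**Theorem 2 (CPA).** *Assume (R) and $E\ne h$. For small $\lambda$, the CPA solution continues analytically to these values of $z$. It satisfies (9) with the same $\zeta$, but with*

$$\sigma^{\rm CPA}=\sigma_{\rm s}+\tfrac12\sigma_{\rm b}+\frac{\Lambda(k)}{E-h}.\tag{10}$$

*The pair-corrected CPA satisfies (9) with the exact value $\sigma=\sigma_{\rm s}+\sigma_{\rm b}$.*

By (2), in each case $\lambda^2\mathcal X^{\alpha\beta}\to2c_\alpha c_\beta/(w-\sigma)$ with the respective $\sigma$. Put $\gamma_{\rm s,b}=-2\,\mathrm{Im}\,\sigma_{\rm s,b}\ge0$. The full widths of the two Lorentzians are

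$$\boxed{\;\Gamma=\lambda^2(\gamma_{\rm s}+\gamma_{\rm b}),\qquad \Gamma^{\rm CPA}=\lambda^2\big(\gamma_{\rm s}+\tfrac12\gamma_{\rm b}\big).\;}$$

Hence $\frac12\Gamma\le\Gamma^{\rm CPA}\le\Gamma$. In terms of the material parameters, the missing width is

$$\Gamma-\Gamma^{\rm CPA}=2\pi(c_Ac_B)^2\sum_\rho\big(J^{AA}+J^{BB}-2J^{AB}\big)^2(\rho)\,(1-\cos k\cdot\rho)\int(1-\cos q\cdot\rho)\,\delta(E-\varepsilon(q))\,dq.\tag{11}$$

For $E$ inside the band, this is strictly positive as soon as $b(\rho)(1-\cos k\cdot\rho)\neq0$ for some $\rho$. Indeed, the energy surface then has a regular part, and this contains no flat piece (see the proof of Lemma 1). The CPA width is exact for additive exchange. It is too small by exactly a factor of two when $c_A=c_B$, $\mu_A=\mu_B$ and $J^{AA}=J^{BB}\neq J^{AB}$, since then $a=m=0$.

The theorems also account for what the CPA gets right. The peak positions differ only by $O(\lambda^2)$. For $f_0\neq0$, both methods give the amplitude ratio $1+\lambda(s_A-s_B)\zeta+O(\lambda^{1+\delta})$ between the species, so the mode shapes agree at the first nontrivial order.

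Equation (10) shows where the lost scattering goes. As a function of the energy in its denominator, $\sigma_{\rm b}$ has total spectral weight $2\Lambda$. The CPA moves half of this weight into a spurious pole at the molecular field energy $h$, where it shifts the line but cannot broaden it.

### 3.2. Propagator of the virtual crystal

In the proofs, $\delta>0$ may decrease from line to line. We write $X\prec Y$ for $|X|\le C\log^C(1/\lambda)\,Y$, and $\eta=\mathrm{Im}\,z$.

**Lemma 1.** *There are an open interval $I\ni E$, an exponent $\nu\in(0,1)$ and an integer $j_0$ with the following properties. For smooth $\varphi$, the density $\mathcal D_\varphi(E')=\int\varphi(q)\delta(E'-\varepsilon(q))dq$ is $\nu$-Hölder on $I$, with norm at most $C\|\varphi\|_{C^{j_0}}$. For $\varphi=e^{iq\cdot x}$ we have $|\mathcal D_\varphi|\le C(1+|x|)^{-\nu}$ on $I$.*

*Proof.* By a partition of unity it suffices to work near one point of the energy surface, with a cutoff $\chi$.

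Near a nondegenerate critical point, stationary phase [16, ch. VIII] gives

$$\Big|\int\chi\varphi\, e^{i(q\cdot x-t\varepsilon)}dq\Big|\le C\|\varphi\|_{C^{j_0}}(1+|t|)^{-3/2}$$

uniformly in $x$. For $\varphi=1$ and $|t|\le c|x|$, integration by parts gives $O((1+|x|)^{-2})$. Fourier inversion in $t$ proves both claims for any $\nu<1/2$.

Near a regular point, use analytic coordinates $q=q(E',y)$ with $E'=\varepsilon(q)$. The first claim follows at once. For the second, we note that the surface contains no open piece of a plane. Otherwise $\varepsilon=E$ on the whole plane, by analyticity, and also on a nonparallel plane, by cubic symmetry. Their intersection would be a line of critical points, contradicting (R).

Thus, for every unit vector $\hat x$, some $y$-derivative of $\hat x\cdot q$ is nonzero at the chosen point. By compactness of the sphere, the order of this derivative and a lower bound on it can be chosen uniformly on a small chart. Van der Corput's estimate [16, ch. VIII, §2.2] then gives the decay in $x$. ∎

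For $\mathrm{Re}\,z$ near $E$, it follows that

$$\int\frac{dq}{|z-\varepsilon|}\le C\log(2+\eta^{-1}),\qquad\int\frac{dq}{|z-\varepsilon|^2}\le\frac C\eta .$$

By the Plemelj–Privalov theorem, $z\mapsto\int\varphi\,dq/(z-\varepsilon)$ is $\nu$-Hölder up to the real axis, with norm at most $C\|\varphi\|_{C^{j_0}}$.

For fixed positive $w_0,y_0,Z$, define a strip and an energy shell:

$$\Omega=\{z:\ |\mathrm{Re}\,z-E|\le w_0\lambda^2,\ y_0\lambda^2\le\eta\le Z\},\qquad \mathcal S=\{q:\ |\varepsilon(q)-E|\le\lambda\}.$$

**Lemma 2.** *Let $z\in\Omega$, and let $\sigma(q)$ have supremum and Lipschitz norms $\prec1$. Suppose that $\mathrm{Im}(z-\lambda^2\sigma(q))\ge\eta/2$ on $\mathcal S$. Then $(z-\varepsilon-\lambda^2\sigma)^{-1}\prec|z-\varepsilon|^{-1}$, and*

$$\int\frac{\varphi\,dq}{z-\varepsilon-\lambda^2\sigma}=\int\frac{\varphi\,dq}{z-\varepsilon}+O\big(\lambda^\delta\|\varphi\|_{C^{j_0}}\big).$$

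*Proof.* If $|z-\varepsilon|\ge2\lambda^2\sup|\sigma|$, the two denominators are comparable. Otherwise $q\in\mathcal S$ and $|z-\varepsilon-\lambda^2\sigma|\ge y_0\lambda^2/2$. This proves the pointwise bound.

Take a smooth partition of unity with $O(\ell^{-3})$ cells of diameter $\ell$. On a cell that meets $\mathcal S$, replace $\sigma$ by its value at a point of the intersection. On the other cells, replace it by zero. The total error is $\prec\ell\lambda^2/\eta+\lambda$.

On each cell, $z$ is now shifted by a constant that is $\prec\lambda^2$, and it stays in the upper half-plane. By Hölder continuity, removing all these shifts costs $\prec\ell^{-3-j_0}\lambda^{2\nu}$. Choose $\ell=\lambda^{\nu/(3+j_0)}$. ∎

### 3.3. Line of the direct average

We prove Theorem 1, so that $\eta\asymp\lambda^2$. Put $|d\rangle=|l'\rangle-|l\rangle$. Then

$$z\mu-L=z-\varepsilon-\lambda V,\qquad V=\sum_Xs_XV_X,$$

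where $X$ runs over sites and coupled pairs, $s_{\{l,l'\}}=s_ls_{l'}$, and

$$V_l=\sum_{l'}a(l-l')|d\rangle\langle d|-zmP_l=C_l^a+nP_l,\qquad V_{\{l,l'\}}=b(l-l')|d\rangle\langle d|.\tag{12}$$

Since $\mathrm{Im}(z\mu-L)\ge\eta/2$, we have $\|G\|\le2/\eta$ and $\mathrm{Im}\,G\le0$. The Combes–Thomas estimate gives $|G_{xy}|\le C\eta^{-1}e^{-c\eta|x-y|}$.

By stationarity, $\mathbb E\,u_0^*(Lu)_0$ is real. The imaginary part of $\mathbb E\,u_0^*((z\mu-L)u)_0=\mathbb E\,u_0^*F_0$ therefore yields

$$(\mathbb E|u_x|^2)^{1/2}\le C/\eta.\tag{13}$$

**Step 1: concentration.** Following the strategy of [15], we show that

$$\mathbb E|G_{xy}|^2\prec1,\qquad \operatorname{Var}G_{xy}=O(\lambda^\delta).\tag{14}$$

Let $\eta_0=\lambda^2\log^3(1/\lambda)$, $z_0=E+i\eta_0$ and $Q=|R(z_0)|^{1/2}$. Then $\|Q\|^2\le1/\eta_0$ and $\|Q|x\rangle\|^2\le C\log(1/\lambda)$. Let $V^\circ$ be the Hermitian operator obtained from $V$ by setting $z=E$ and keeping only those $X$ that lie within distance $\lambda^{-3}$ of the origin.

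We use the matrix Hoeffding inequality [17, Theorem 1.3]. For independent centered Hermitian matrices $Y_i$ of size $N$, with $Y_i^2\le H_i$ for fixed $H_i$, it states that

$$\mathbb P\Big(\Big\|\sum Y_i\Big\|\ge t\Big)\le2N\exp\Big(-\frac{t^2}{8\|\sum H_i\|}\Big).$$

Split the sets $X$ into a bounded number of families of disjoint sets. Within each family the matrices $Y_X=\lambda s_XQV_XQ$ are independent, and they act on a fixed space of dimension $O(\lambda^{-9})$. If $\Pi_X$ projects onto the sites on which $V_X$ acts, then

$$Y_X^2\le C\lambda^2\log(1/\lambda)\,Q\Pi_XQ .$$

The sum of these bounds has norm at most $C\log^{-2}(1/\lambda)$. Hence $\|\lambda QV^\circ Q\|\le1/2$, except on an event whose probability is smaller than any power of $\lambda$.

Outside this event, $G_0=(z_0-\varepsilon-\lambda V^\circ)^{-1}$ has the form $Q\mathcal K_0Q$ with $\|\mathcal K_0\|\le2$, because $Q(z_0-\varepsilon)Q$ is unitary. Let $G^\circ$ be $G$ with the same spatial truncation. The difference $\Delta=G_0^{-1}-(G^\circ)^{-1}$ has norm $O(\eta_0)$, and

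$$G^\circ=G_0+G_0\Delta G_0+G_0\Delta G^\circ\Delta G_0 .$$

Thus $G^\circ=Q\mathcal KQ$ with $\|\mathcal K\|\le C\eta_0/\eta\prec1$. By the Combes–Thomas estimate, $\|(G-G^\circ)|0\rangle\|$ is exponentially small in $1/\lambda$. Consequently

$$\|G|0\rangle\|_\infty\prec1,\qquad \|G|0\rangle\|_4^2\prec1+\|Q\|_{2\to4}^2=1+\|Q^2\|_{4/3\to4}.$$

By Lemma 1, the kernel of $Q^2$ is $\prec(1+|x|)^{-\nu}$. Split it at $|x|=\eta_0^{-1/6}$. By Young's inequality, the near part has $4/3\to4$ norm $\prec\eta_0^{-1/4}$. The far part has $1\to\infty$ norm $\prec\eta_0^{\nu/6}$ and $2\to2$ norm $\prec\eta_0^{-1}$. By interpolation, its $4/3\to4$ norm is $\prec\eta_0^{-1/2+\nu/12}$.

On the exceptional event we use $\|G\|\le2/\eta$. This gives the first claim in (14), and

$$\mathbb E\|G|0\rangle\|_4^4\prec\lambda^{-2+\nu/3}.$$

Resampling $s_l$ changes $G_{xy}$ by at most $C\lambda\sum|G_{xx'}||\tilde G_{y'y}|$, where $x',y'$ are near $l$ and $\tilde G$ has the same law as $G$. The Efron–Stein inequality, stationarity and $G=G^T$ give $\operatorname{Var}G_{xy}\le C\lambda^2\,\mathbb E\|G|0\rangle\|_4^4$. This proves (14).

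**Step 2: a closed equation.** Let $\bar G=\mathbb EG$, and allow the field to have any wave vector $q$. A superscript $(X)$ indicates that the variables in $X$ have been replaced by independent copies. Since $\mathbb E\,s_Xu^{(X)}=0$, the resolvent identity gives, for $y$ near $X$,

$$\mathbb E\,s_Xu_y=\lambda\,\mathbb E\,s_X\big(G(V-V^{(X)})u^{(X)}\big)_y+\mathbb E\,s_X\big(G(F-F^{(X)})\big)_y .$$

By (13) and (14), the last term is $\prec1$ and the whole expression is $\prec\lambda^{-1}$. Replacing $G$ by $\bar G$ in the first term costs $O(\lambda^{\delta-1})$.

It remains to evaluate $\mathbb E\,s_X(s_{X'}-s_{X'}^{(X)})u^{(X)}$ for sets $X'$ that meet $X$. The part containing $s_{X'}^{(X)}$ vanishes. For the other part there are three cases:

- If $X\not\subset X'$, it vanishes.
- If $X'=X$, it equals $\mathbb Eu$.
- If $X=\{l\}$ and $X'=\{l,l'\}$, it equals $\mathbb E\,s_{l'}u\prec\lambda^{-1}$, which is absorbed in the error.

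Therefore

$$\mathbb E\,s_Xu_y=\lambda\langle y|\bar GV_X|q\rangle U^0+O(\lambda^{\delta-1}).\tag{15}$$

Averaging the equation $(z-\varepsilon-\lambda V)u=F$ at the origin now gives

$$\big(z-\varepsilon(q)-\lambda^2\bar\sigma(q)\big)U^0=f_0+O(\lambda^\delta)\tag{16}$$

uniformly in $q$, where $\bar\sigma$ is the Fourier symbol of $\sum_XV_X\bar GV_X$.

**Step 3: the limit.** The function $\bar\sigma$ is a trigonometric polynomial of bounded degree with coefficients $\prec1$. Its imaginary part is at most $o(1)$, since $\mathrm{Im}\,\bar G\le0$ and each $V_X$ is Hermitian up to $O(\lambda^2)$. So Lemma 2 applies.

For $(f_0,f_1)=(1,0)$, $U^0$ is the symbol of $\bar G$. Integrating (16) over $q$ gives $\bar G_{xy}=R_{xy}(E+i0)+O(\lambda^\delta)$ for bounded $|x-y|$.

Finally, $\langle q|V_0|k\rangle=v(k,q)+O(\lambda^2)$ and $|\langle d|q\rangle|^2=2(1-\cos q\cdot\rho)$ with $\rho=l'-l$. Up to $O(\lambda^\delta)$, the sites thus contribute $\sigma_{\rm s}$ to $\bar\sigma(k)$ and the pairs contribute $\sigma_{\rm b}$. Equation (16), and (15) with $X=\{0\}$, give (9). ∎

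### 3.4. Line of the CPA

We prove Theorem 2 by solving (6) on the whole strip $\Omega$. There $r=1/(z-h)$ is bounded.

**Step 1: power counting.** Equations (6) and (7) involve only the entries $\Xi_{xy}$ with $|x-y|$ at most three times the exchange range. We write these finitely many unknowns as

$$\mathcal G=\mathcal G_0+\lambda\mathcal G_1,\qquad \mathcal G_0=\begin{pmatrix}g^{00}&0\\0&r\end{pmatrix},\qquad \mathcal G_1=\begin{pmatrix}0&g^{01}\\g^{10}&g^{11}\end{pmatrix},$$

with bounded translation invariant kernels $g^{ij}$.

Split $t_l=N_l+\lambda t_l'$, where the only nonzero block of $N_l$ is $N_l^{10}=-P_lJ$. By (5), $t_l\mathcal G_0N_l=0$. Hence

$$t_l\mathcal Gt_l=\lambda N_l\,O(1)+O(\lambda^2),\qquad t_l\mathcal Gt_l\mathcal Gt_l=\lambda^2t_l\,O(1).$$

In particular $(\mathcal Gt_l)^2=O(\lambda)$, so the series in (6) converge for small $\lambda$. Row 0 of $t_l$ is $O(\lambda)$. The terms with $j\ge3$ therefore contribute only $O(\lambda^3)$ to row 0 of $\Sigma$ and $O(\lambda^2)$ to row 1.

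Multiplying out the term $j=2$ and using $C_l^aP_l=C_l^bP_l=0$, we obtain

$$\Sigma=\begin{pmatrix}\lambda^2S^{00}+O(\lambda^3)&O(\lambda^2)\\\lambda S^{10}+O(\lambda^2)&\lambda S^{11}+O(\lambda^2)\end{pmatrix},$$

$$\begin{aligned}S^{00}&=\sum_l\big(C_l^ag^{00}C_l^a-C_l^ag^{01}P_lJ+rC_l^bD_l^b-C_l^bg^{11}P_lJ\big),\\ S^{10}&=\sum_l\big(-P_lJg^{00}C_l^a+P_lJg^{01}P_lJ\big),\qquad S^{11}=-\sum_lP_lJg^{00}C_l^b .\end{aligned}\tag{17}$$

For $\Sigma_\times$, note that $N_l\mathcal G_0N_{l'}=0$ for all $l,l'$. Every nonzero monomial with four vertices is thus $O(\lambda^2)$. In row 0, the only monomial of that order is $\lambda^2t_l'\mathcal G_0N_{l'}\mathcal G_0t_l'\mathcal G_0N_{l'}$. So the pair correction changes (17) only by adding to $S^{00}$ the term

$$r^2\sum_{l,l'}C_l^bP_{l'}Jg^{00}C_l^bP_{l'}J.\tag{18}$$

**Step 2: the resulting propagator.** Inverting the $2\times2$ symbol $\mathcal A-\Sigma$ gives

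$$\begin{aligned}\Xi^{00}&=(z-\varepsilon-\lambda^2\tilde\sigma)^{-1},\qquad \tilde\sigma=S^{00}+rn(n+S^{10})+O(\lambda),\\ \Xi^{01}&=\lambda\big(rn+O(\lambda)\big)\Xi^{00},\qquad \Xi^{10}=\lambda\big(r(n+S^{10})+O(\lambda)\big)\Xi^{00},\\ \Xi^{11}&=r+\lambda r^2(n_1-b+S^{11})+O(\lambda^2)\big(1+|\Xi^{00}|\big).\end{aligned}\tag{19}$$

The function $\tilde\sigma$ has bounded derivatives in $q$. Whenever Lemma 2 applies to it, the iteration $\mathcal G\mapsto\Xi$ acts, up to $O(\lambda^\delta)$, as

$$g^{00}\mapsto R,\qquad g^{01}\mapsto rnR,\qquad g^{10}\mapsto r(n+S^{10})R,\qquad g^{11}\mapsto r^2(n_1-b+S^{11}),\tag{20}$$

with $R=R(z)$. The operators $S^{10}$ and $S^{11}$ depend only on $g^{00}$ and $g^{01}$. So (20) is triangular and has a unique fixed point $g_*(z)$, which is bounded on $\Omega$.

**Step 3: evaluation on the energy shell.** Let $z=E+O(\lambda^2)$ and $q\in\mathcal S$. We use (8) with $k$ replaced by $q$ and $E$ held fixed. The identity $-rJ=1-r(z-\varepsilon)$ implies

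$$-rJR=R-r,\qquad -rJ|q\rangle=(1+O(\lambda))|q\rangle.\tag{21}$$

At $g_*$, the terms of $S^{00}+rn(n+S^{10})$ that do not contain $b$ combine to

$$\sum_l(C_l^a-rnP_lJ)\,R\,(C_l^a-rnP_lJ)+rn^2 .$$

By (12) and (21), the right factor acts on $|q\rangle$ as $V_l$, and the left factor times $R$ equals $V_lR-rnP_l$. Since $\sum_lP_lV_l=n$, the term $rn^2$ cancels. What remains is $\sum_lV_lRV_l$, the complete site term $\sigma_{\rm s}$. In the same way,

$$r(n+S^{10})=rn+\sum_lP_l(R-r)V_l=\zeta+O(\lambda^\delta)\tag{22}$$

on the shell.

For the terms that contain $b$, put $T_{ll'}=C_l^bP_{l'}=b(\rho)|d\rangle\langle l'|$ with $\rho=l'-l$. The constant $n_1$ drops out because $C_l^bP_l=0$. After using (21), these terms are

$$r\sum_l\big(C_l^bD_l^b-C_l^b\,b\,P_l\big)+\sum_{l,l'}T_{ll'}(R-r)T_{l'l}.$$

For an even function $\xi$, the operator $\sum_{l,l'}\xi(\rho)|d\rangle\langle l'|$ has the symbol $\sum_\rho\xi(\rho)(1-\cos q\cdot\rho)$. Replacing $\langle l'|$ by $\langle l|$ reverses the sign. The first sum above therefore gives $2r\Lambda$.

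For the second sum, write $R_{xy}=R_{x-y}$. Then

$$T_{ll'}(R-r)T_{l'l}=-b(\rho)^2(R_0-R_\rho-r)\,|d\rangle\langle l|,$$

which gives $\frac12\sigma_{\rm b}-r\Lambda$. Altogether,

$$\tilde\sigma(q)=\sigma_{\rm s}(q)+\tfrac12\sigma_{\rm b}(q)+\frac{\Lambda(q)}{E-h}+O(\lambda^\delta).\tag{23}$$

On the shell, the crossed term (18) becomes

$$\sum_{l,l'}T_{ll'}(R-r)T_{ll'}=\sum_{l,l'}b(\rho)^2(R_0-R_\rho-r)\,|d\rangle\langle l'|,$$

which gives another $\frac12\sigma_{\rm b}-r\Lambda$. It supplies the missing half and cancels the pole. In both schemes, $\mathrm{Im}\,\tilde\sigma\le O(\lambda^\delta)$ on $\mathcal S$ at $g=g_*$.

**Step 4: existence of the solution.** Consider the polydisc around $g_*(z)$ with radius $\varrho$ for the entries of $g^{00},g^{01}$, and radius $C_1\varrho$ for those of $g^{10},g^{11}$. Choose $C_1$ so that (20) maps it into the concentric polydisc of one quarter the size.

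On this polydisc, $\tilde\sigma$ is bounded and differs from its value at $g_*$ by $O(\varrho+\lambda)$. If $\eta\ge2\lambda^2\sup|\tilde\sigma|$, the hypothesis of Lemma 2 holds trivially. Otherwise it follows from Step 3, once $\varrho$ is fixed small compared with $y_0$ and $\lambda$ is small.

The full iteration is therefore holomorphic and maps the polydisc into a compact subset of itself. By the Earle–Hamilton theorem [18], such a map has a unique fixed point, and its iterates converge to that point. The fixed point is analytic in $z$, as a bounded limit of analytic functions. The triangular form of (20) shows that it equals $g_*+O(\lambda^\delta)$.

For large $|z|$, the iteration is a contraction on a fixed small ball around $\mathcal G=0$, and its fixed point is the sum of the diagrammatic series. If $Z$ is chosen large at the outset, our solution lies in this ball for $Z/2\le\eta\le Z$. It is thus the analytic continuation of that series.

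**Step 5: the response.** Every term of $W-\mathbf v$, including $W_\times$, begins with a factor $t_l$. Hence $W^0=f_0+O(\lambda)$ and $W^1=O(1)$. By (19) and (22),

$$U^0=\Xi^{00}(k)\big(f_0+O(\lambda)\big),\qquad U^1=\lambda\,\Xi^{00}(k)\big(\zeta f_0+O(\lambda^\delta)\big)+O(1).$$

Inserting (23) at $q=k$, or its pair-corrected version, proves Theorem 2. ∎

### 3.5. Arbitrary contrast

The same crossed diagram can be evaluated without a small parameter. Define the frequency moments $\omega_j(k)$ of the total susceptibility by

$$\sum_{\alpha,\beta}\mathcal X^{\alpha\beta}(z,k)=2\sum_{j\ge0}\omega_j(k)\,z^{-j-1}\qquad(|z|\text{ large}).$$

**Theorem 3.** *For all $k$, concentrations, moments and exchange parameters, the CPA gives $\omega_0,\omega_1,\omega_2$ exactly, and*

$$\omega_3-\omega_3^{\rm CPA}=(c_Ac_B)^2\sum_\rho(1-\cos k\cdot\rho)\big[J^{AA}x_A^2-2J^{AB}x_Ax_B+J^{BB}x_B^2\big](\rho),\tag{24}$$

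*where $x_\alpha=(J^{\alpha A}-J^{\alpha B})/\mu_\alpha$. The pair-corrected CPA also gives $\omega_3$ exactly.*

*Proof.* Let $M=1+\lambda m\mathsf s$ and $\mathcal L=zM-\mathcal A+\sum_ls_lt_l$. The operator $\mathcal L$ does not depend on $z$. The moment $\omega_j$ is the average, at the origin, of the 0-component of $M(M^{-1}\mathcal L)^j(1,s_x)^Te^{ik\cdot x}$. This expression contains $j+1$ factors linear in $s$.

The exact average is a sum over all partitions of these factors, weighted by cumulants. The CPA keeps the non-crossing partitions. For $j\le2$ all partitions are non-crossing, and $\kappa_2,\kappa_3$ are the true cumulants. For $j=3$ the block of size four vanishes by (5). The only difference is then the crossed pairing

$$\sum_{l,l'}t_lM^{-1}t_{l'}M^{-1}t_lP_{l'}(0,1)^T .$$

By (5) and the finite range, only the pairs in (7) contribute, so $W_\times$ supplies exactly this term. The term $\Sigma_\times$ first enters at $j=4$.

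To evaluate the pairing, identify $(y^0,y^1)^T$ with the function $y(s)=y^0+y^1s$. Then $M$ is multiplication by $\mu(s)$. Let $J(s,s')$ be the exchange on the bond $\{l,l'\}$, let $\mathbb E'$ average over $s'$, and put $\Delta(s)=\mathbb E'[J(s,s')s']$. Equation (4) reads

$$t_l\big(|l'\rangle\otimes y\big)=|l'\rangle\otimes\Delta y-|l\rangle\otimes s\,\mathbb E'[J(s,s')y(s')].$$

Start from $|l'\rangle\otimes s$ and apply the three vertices in turn.

1. $M^{-1}t_l$ gives $|d\rangle\otimes\psi$, with $\psi=s\Delta/\mu$.
2. $M^{-1}t_{l'}$ gives $|l'\rangle\otimes(s/\mu)\,\mathbb E'[J(s,s')\psi(s')]$, plus a state at $l$ that the next vertex annihilates.
3. The 0-component after applying $t_l$ is $|d\rangle\,\mathbb E\mathbb E'[\psi(s)J(s,s')\psi(s')]$.

Summing over $l,l'$ produces the factor $1-\cos k\cdot\rho$, as in Section 3.4. Equation (24) follows from $c_As_A=-c_Bs_B=\sqrt{c_Ac_B}$ and $\Delta(s_\alpha)=\sqrt{c_Ac_B}\,\mu_\alpha x_\alpha$. ∎

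For ferromagnetic couplings, the bracket in (24) is nonnegative if $(J^{AB})^2\le J^{AA}J^{BB}$, or if $J^{AB}$ does not lie between $J^{AA}$ and $J^{BB}$. Since the variance is always exact, a CPA line that is too narrow reflects misplaced spectral weight.

## 4. Summary

We proved that the non-crossing CPA underestimates magnon damping at leading order in the contrast. It omits exactly one half of the scattering from the non-additive exchange $J^{AA}+J^{BB}-2J^{AB}$. The missing width is given by (11), and it is at most one half of the true width. Energies and mode shapes are correct at leading order. One crossed diagram of finite range restores the exact limiting line, as well as the third moment at any contrast.

Theorems 1 and 2 are asymptotic. They establish a mechanism with the sign observed in [1], but they do not cover the separated acoustic and optic branches of Fe₀.₅Co₀.₅, and we do not claim that the factor of two bounds the error there. Theorem 3 applies to that alloy without approximation and can be tested directly against supercell averages.
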